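\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\UE}{\overline{\mathbb E}}
\newcommand{\CI}{\mathcal I}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\bn}[1]{\lvert\!|\!|#1|\!|\!\rvert}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of the limiting formulas for sparse corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frantzikinakis and Kuca proved that, for two commuting transformations, the averages of $\int f_0\cdot T_1^tf_1\cdot T_2^tf_2\,d\mu$ along suitable Hardy sequences and along intersective polynomials agree with the corresponding linear averages. We give a short proof of both theorems. It needs no degree lowering, no tower of structured extensions, no finitary inverse theorem and no previously known seminorm estimate for sparse sequences. In the Hardy case the argument also gives convergence in $L^2$, which they left open.
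\end{abstract}

\maketitle

\section{Introduction}

A \emph{system} is a standard probability space $(X,\mu)$ with two commuting invertible measure-preserving transformations $T_1,T_2$. No ergodicity is assumed. The \emph{corner sequence} of $f_0,f_1,f_2\in L^\infty(\mu)$ is
\[
C(t)=\int f_0\cdot T_1^tf_1\cdot T_2^tf_2\,d\mu\qquad(t\in\Z).
\]
We write $\E_{n\in I}$ for the average over a finite set $I$, and $\E_{n\le N}$ if $I=\{1,\dots,N\}$. The main results of Frantzikinakis and Kuca \cite[Theorems 1.1 and 1.2]{FK} are the following.

\begin{theorem}\label{hardy}
Let $a$ be a Hardy-field function of polynomial growth such that
\begin{equation}\label{away}
|a(t)-cp(t)|/\log t\to\infty\quad\text{for all }c\in\R\text{ and }p\in\Z[t].
\end{equation}
For every corner sequence $C$, the following limits exist and are equal:
\[
\lim_{N\to\infty}\E_{n\le N}\,C(\fl{a(n)})=\lim_{N\to\infty}\E_{n\le N}\,C(n).
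\]
\end{theorem}

\begin{theorem}\label{poly}
Let $p\in\Z[t]$ be a nonzero intersective polynomial, and choose integers $n_k\ge0$ with $k!\mid p(n_k)$. For every corner sequence $C$ and every F\o lner sequence $(I_N)$ in $\N$, all the following limits exist, and
\[
\lim_{k\to\infty}\lim_{N\to\infty}\E_{n\in I_N}\,C(p(k!n+n_k))
=\lim_{k\to\infty}\lim_{N\to\infty}\E_{n\in I_N}\,C(k!n).
\]
\end{theorem}

\subsection*{Previous work}
Conze and Lesigne \cite{CL} proved mean convergence of the linear averages. Frantzikinakis \cite{F08,F10} treated powers of a single transformation. For commuting transformations, Daskalakis \cite{Da} treated $a(t)=t^c$ with $1<c<23/22$, and Kravitz, Kuca and Leng \cite{KKL} proved finitary results for a class of polynomials.

To my knowledge, the only previous proof of Theorems \ref{hardy} and \ref{poly} is that of \cite{FK}; see also the recent accounts \cite{FS,Ku}. It starts from the box seminorm estimates of \cite{D1}. It lowers their degree one unit at a time, using dual--difference interchange, seminorm smoothing and magic extensions. This requires a structured extension, built following Tao and Leng from a finitary inverse theorem, a regularity lemma, maximal inequalities and an infinite tower of joinings.

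\subsection*{What is new}
We prove both theorems without this machinery. We let the degrees of the seminorms grow and keep track only of their directions. It is enough to arrange that the direction $T_2T_1^{-1}$ occurs exactly once, because a single relatively independent square then removes it. This takes two short lemmas and a five-step argument (Section \ref{core}). In place of the estimates of \cite{D1} we need only a much weaker statement, which we prove in Section \ref{pet}.

The results we quote are listed in Section \ref{facts}. They are the formal properties of box seminorms, the Host--Kra theorem for one transformation, and equidistribution on nilmanifolds. All of them are also used in \cite{FK}.

The argument also gives the following strengthening, left open in \cite[Section 3.4]{FK}. Its proof, in Section \ref{meansec}, is not needed for Theorems \ref{hardy} and \ref{poly}.

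\begin{theorem}\label{mean}
For $a$ as in Theorem \ref{hardy}, every system and all $f_1,f_2\in L^\infty(\mu)$, the averages
$\E_{n\le N}T_1^{\fl{a(n)}}f_1\cdot T_2^{\fl{a(n)}}f_2$ converge in $L^2(\mu)$ to the limit of $\E_{n\le N}T_1^nf_1\cdot T_2^nf_2$.
\end{theorem}

\subsection*{Credit for ideas}
Replacing a function by a dual function is a standard device; see \cite{PP,FK}. Lemma \ref{exchange} is a simple form of Tao--Ziegler concatenation \cite{TZ}, proved here directly. Moving seminorm control between functions is the idea of seminorm smoothing \cite{FK2}, which is combined with concatenation in \cite{D2}. The square in Step 3 is modelled on the first stage of Host's magic extension \cite{Ho}. Section \ref{pet} uses Bergelson's PET induction \cite{Be}, and Taylor expansion as in \cite{F10,Ts}.

\section{Standard facts}\label{facts}

By multilinearity we take all functions on $X$ to be real-valued. They are always bounded. Let $e_1,e_2$ be the standard basis of $\Z^2$, and put $T^{(i,j)}=T_1^iT_2^j$. For $u\in\Z^2$, let $\CI(u)$ be the $\sigma$-algebra of $T^u$-invariant sets, and put $\Delta_uf=f\cdot T^uf$. We write $\UE_h$ for $\limsup_{H\to\infty}\E_{h\le H}$.

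Two vectors are \emph{parallel} if they are linearly dependent. A finite list of vectors \emph{avoids} $r$ if none of its entries is parallel to $r$. The list consisting of $k$ copies of $u$ is denoted by $u^{\times k}$.

\subsection*{Box seminorms}
Let $X_u=X\times_{\CI(u)}X$ be the relatively independent square with the diagonal action, and put $f_u=f\otimes f$. Iterating along a list $E=(u_1,\dots,u_k)$ gives a self-joining $X_E$ of $2^k$ copies of $X$, and the function $f_E=f^{\otimes 2^k}$ on it. For $k\ge1$, Host's box seminorm is $\bn f_E=(\int f_E)^{1/2^k}$. Thus $\bn f_u=\|\E(f|\CI(u))\|_{L^2}$, and the definition and the mean ergodic theorem give
\begin{equation}\label{rec}
\bn f_{E,E'}^{2^k}=\bn{f_E}_{E'},\qquad
\bn f_{E,u}^{2^{k+1}}=\lim_{H\to\infty}\E_{h\le H}\bn{\Delta_{hu}f}_E^{2^k}.
\end{equation}
We quote two facts from \cite{Ho} and \cite[Section 2]{TZ}.

\begin{itemize}
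\item[(B1)] The seminorm $\bn\cdot_E$ does not depend on the order of $E$, and does not decrease when an entry is added.
\item[(B2)] The \emph{dual functions} along $E$ are the iterated Ces\`aro limits, in $h_1,\dots,h_k$, of products
\[
\prod_{\epsilon\in\{0,1\}^k\setminus\{0\}}T^{\epsilon_1h_1u_1+\dots+\epsilon_kh_ku_k}g_\epsilon,\qquad |g_\epsilon|\le1.
\]
Each dual function $g$ satisfies $|\int fg\,d\mu|\le\bn f_E$. Their closed span is $L^2(\CZ_E)$ for an invariant $\sigma$-algebra $\CZ_E$. With $P_E=\E(\cdot|\CZ_E)$, we have $P_Ef=0$ if and only if $\bn f_E=0$.
\end{itemize}

By \eqref{rec}, (B1) and Cauchy--Schwarz,
\begin{equation}\label{cs}
\UE_{h_1}\cdots\UE_{h_k}\bn{\Delta_{h_1u_1}\cdots\Delta_{h_ku_k}f}_u\le\bn f_{u,E}^{2^k}.
\end{equation}
We need three further well-known consequences.

\begin{itemize}
\item[(B3)] $P_E$ commutes with lifting to an extension, and with conditional expectation onto any invariant $\sigma$-algebra $\mathcal A$. In particular the projections $P_E$ commute with each other, and $\bn{\E(f|\mathcal A)}_E>0$ implies $\bn f_E>0$.
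\item[(B4)] For nonempty $E$, we have $\bn f_{E,u}=0$ if and only if the spectral measure of $f_E$ under $T^u$ has no atoms.
\item[(B5)] In a list of length at least two, multiplying an entry by a nonzero integer does not affect whether the seminorm vanishes.
\end{itemize}

For (B3), seminorms and dual functions are unchanged by lifting, so $P_E$ commutes with lifting by (B2). Hence $P_E$ preserves $L^2(\mathcal A)$, and being self-adjoint it commutes with $\E(\cdot|\mathcal A)$. For (B4), the spectral measure $\sigma$ has Fourier coefficients $\int(\Delta_{hu}f)_E\ge0$, so every atom has mass at most $\sigma(\{0\})=\bn f_{E,u}^{2^{k+1}}$. Finally, multiplying $u$ by a nonzero integer pushes $\sigma$ forward by a finite-to-one map, which gives (B5).

\subsection*{Nilsequences}
A \emph{basic nilsequence} is a sequence $t\mapsto F(g^tx)$ on $\Z$, where $F$ is continuous on a nilmanifold $G/\Gamma$, $g\in G$ and $x\in G/\Gamma$. A \emph{nilsequence} is a uniform limit of basic ones. Nilsequences form an algebra. We quote three results.

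\begin{itemize}
\item[(N1)] Let $f$ be $\CZ_{u^{\times k}}$-measurable and $\varepsilon>0$. There is $g$ with $\|g\|_\infty\le\|f\|_\infty$ and $\|f-g\|_{L^1}\le\varepsilon$ such that $t\mapsto g(T^{tu}x)$ is a nilsequence for almost every $x$. This is the Host--Kra theorem \cite{HK} in the nonergodic form of \cite[Proposition 3.1]{CFH}.
\item[(N2)] For $a$ as in Theorem \ref{hardy} and every nilsequence $\psi$, the averages $\E_{n\le N}\psi(\fl{a(n)})$ and $\E_{n\le N}\psi(n)$ converge to the same limit \cite[Theorem 1.2]{F09}.
\item[(N3)] Let $\psi$ be a basic nilsequence. For $b\in\Z[t]$, the averages $\E_{n\in I_N}\psi(b(n))$ have a limit independent of the F\o lner sequence $(I_N)$ \cite{Le}. There is $l\ge1$ such that this limit is the same for all nonconstant $b\in l\Z[t]$. This is \cite[Proposition 2.7]{F08}, applied to a power $g^l$ under which $x$ has connected orbit closure.
\end{itemize}

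An \emph{integral of nilsequences} is a sequence $t\mapsto\int\psi_x(t)\,d\mu(x)$, where the $\psi_x$ are uniformly bounded nilsequences and each map $x\mapsto\psi_x(t)$ is measurable.

\section{The comparison theorem}\label{core}

A \emph{mean} is a positive linear functional $m$ on $\ell^\infty(\Z)$ with $m(1)=1$. Call it \emph{admissible} if it has the following two properties.

\begin{itemize}
\item[(A1)] $m(\widehat\sigma)=0$ for every complex measure $\sigma$ on the circle without atoms.
\item[(A2)] Let $C$ be the corner sequence of $f_0,f_1,f_2$ in any system, and suppose $m(C)\ne0$. If $r\in\Z^2$ is parallel to neither $e_1$ nor $e_2$, then $\bn{f_0}_E>0$ for some nonempty list $E$ avoiding $r$.
\end{itemize}

\begin{theorem}\label{compare}
If two admissible means $m,m'$ agree on all integrals of nilsequences, then they agree on all corner sequences.
\end{theorem}

Think of $f_0,f_1,f_2$ as sitting at the vertices $v_0=0$, $v_1=e_1$, $v_2=e_2$ of a triangle, and put $s=e_2-e_1$. Up to sign, the sides are as follows.
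\[
\begin{array}{l|ccc}
\text{vertex }j&0&1&2\\ \hline
\text{sides at }j&e_1,\ e_2&e_1,\ s&e_2,\ s\\
\text{opposite side }s_j&s&e_2&e_1
\end{array}
\]
The two sides at any vertex form a basis of $\Z^2$. Composing the integrand of $C(t)$ with $T^{-tv_j}$ therefore shows that (A2) holds \emph{at every vertex $j$}: with $f_j$ in place of $f_0$, for every $r$ parallel to neither side at $j$.

Put $\Lambda=\Lambda(f_0,f_1,f_2)=m(C)-m'(C)$. For each $j$,
\begin{equation}\label{cont}
|\Lambda|\le2\|f_j\|_{L^1}\prod_{i\ne j}\|f_i\|_\infty .
\end{equation}
So there is a bounded function $D_j$, depending only on the other two functions, such that $\Lambda=\int f_jD_j\,d\mu$ for all $f_j$. This gives a replacement rule.

\begin{itemize}
\item[(R)] If $\bn{D_j}_E>0$, then replacing $f_j$ by $P_ED_j$ gives $\Lambda=\|P_ED_j\|_{L^2}^2\ne0$.
\end{itemize}

\begin{lemma}[Transfer]\label{transfer}
If $f_i$ is $\CZ_E$-measurable and $j\ne i$, then $D_j$ is $\CZ_{E,s_i}$-measurable.
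\end{lemma}

\begin{proof}
By the symmetry above we may take $i=0$ and $j=1$. We must show that $\Lambda=0$ whenever $\bn{f_1}_{E,s}=0$. By (B2) and \eqref{cont}, we may assume that $f_0$ is a dual function along $E$. Then
\begin{equation}\label{key}
|C(t)|^{2^{|E|}}\le\bn{T_1^tf_1\cdot T_2^tf_2}_E^{2^{|E|}}=\int_{X_E}(f_1)_E\cdot T^{ts}(f_2)_E .
\end{equation}
By (B4) and the spectral theorem, the right side is the Fourier transform of a measure without atoms. By (A1) and H\"older's inequality for means, $m(|C|)=m'(|C|)=0$.
\end{proof}

\begin{lemma}[Exchange]\label{exchange}
Let $v$ be a side at the vertex $j$, let $r$ be parallel to neither side at $j$, and let $A$ be a list. If $\bn{D_j}_{A,r}>0$, then $\bn{D_j}_{A,v^{\times k}}>0$ for some $k$.
\end{lemma}

\begin{proof}
By (R), putting $P_{A,r}D_j$ at the vertex $j$ makes $m(C)$ or $m'(C)$ nonzero. So (A2) gives a list $E=(u_1,\dots,u_k)$ avoiding $r$ such that
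\[
f:=P_EP_{A,r}D_j\ne0 .
\]
By (B1) we may choose $E$ with $k\ge2$. By (B3), $f$ is measurable with respect to both $\CZ_{A,r}$ and $\CZ_E$.

The first property gives $\bn f_{A,r}>0$. This says that the function $g=\E(f_A|\CI(r))$ on $X_A$ is nonzero. The second property and (B3) show that $f_A$, a product of lifts of $f$, is $\CZ_E$-measurable on $X_A$. So is $g$, again by (B3). Hence $\bn g_E>0$.

Neither $u_i$ nor $v$ is parallel to $r$, so there are nonzero integers $c_i,c_i'$ with $c_iu_i-c_i'v\in\Z r$. Seminorms of $g$ can be computed in the factor $\CI(r)$ of $X_A$, where $c_iu_i$ and $c_i'v$ act identically. Thus (B5) gives $\bn g_{v^{\times k}}>0$. By (B3), $\bn{f_A}_{v^{\times k}}>0$, which by \eqref{rec} means $\bn f_{A,v^{\times k}}>0$. Since $f$ is obtained from $D_j$ by conditioning on invariant $\sigma$-algebras, (B3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
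Suppose that $\Lambda\ne0$. We modify the functions and the system, always keeping $\Lambda\ne0$. In particular each $D_j$ stays nonzero.

\smallskip
\emph{Step 1: we may assume $\bn{D_1}_{s,E}>0$ for a list $E$ avoiding $s$.}
We have $\Lambda(D_0,f_1,f_2)=\|D_0\|_{L^2}^2\ne0$, so (A2) gives a list $E$ avoiding $s$ with $\bn{D_0}_E>0$. By (R) we may assume that $f_0$ is $\CZ_E$-measurable. Now apply Lemma \ref{transfer}.

\smallskip
\emph{Step 2: $\bn{D_1}_{s,e_1^{\times k}}>0$ for some $k$.}
The sides at the vertex $1$ are $e_1$ and $s$. By (B5), each entry of $E$ parallel to $e_1$ can be replaced by $e_1$. By Lemma \ref{exchange}, each of the other entries can in turn be replaced by copies of $e_1$.

\smallskip
\emph{Step 3: we may assume that $f_1$ is $\CZ_{e_1^{\times k}}$-measurable.}
By Step 2 and \eqref{rec}, the function $\chi=P_{e_1^{\times k}}(D_1\otimes D_1)$ on $X_s$ is nonzero. The measure on $X_s$ is invariant under $T_1\times T_1$ and under $T^s\times\mathrm{id}$. So
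\[
T_1'=T_1\times T_1,\qquad T_2'=T_2\times T_1
\]
define a new system on this space. The first transformation has not changed, so $\chi$ is still $\CZ_{e_1^{\times k}}$-measurable.

Let $g$ be the conditional expectation of $\chi\cdot(1\otimes D_1)$ on the first coordinate. In the new system, the corner sequence of $f_0\otimes1$, $\chi$, $f_2\otimes D_1$ is
\[
\int_{X_s} f_0(x)\,\chi(T_1^tx,T_1^ty)\,D_1(T_1^ty)\,f_2(T_2^tx)=\int f_0\cdot T_1^tg\cdot T_2^tf_2\,d\mu .
\]
For this triple, therefore,
\[
\Lambda=\int gD_1\,d\mu=\int_{X_s}\chi\cdot(D_1\otimes D_1)=\|\chi\|_{L^2}^2\ne0 .
\]
We pass to the new system and the new triple, and redefine the $D_j$ accordingly.

\smallskip
\emph{Step 4: we may also assume that $f_2$ is $\CZ_{e_2^{\times l}}$-measurable for some $l$.}
By Lemma \ref{transfer}, $\bn{D_2}_{e_1^{\times k},e_2}>0$. The vector $e_1$ is parallel to neither side at the vertex $2$. So $k$ applications of Lemma \ref{exchange} give $\bn{D_2}_{e_2^{\times l}}>0$ for some $l$. Now use (R), which leaves $f_1$ unchanged.

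\smallskip
\emph{Step 5: contradiction.}
By (N1) and \eqref{cont}, we may perturb $f_1$ and $f_2$, keeping $\Lambda\ne0$, so that $t\mapsto f_0(x)f_1(T_1^tx)f_2(T_2^tx)$ is a nilsequence for almost every $x$. Then $C$ is an integral of nilsequences, so $\Lambda=0$.
\end{proof}

\section{Verifying (A2)}\label{pet}

Let $b\colon\N\to\Z$, and let $I_N\subset\N$ be nonempty finite sets. Given a real $\alpha\ne0$ and an integer $d\ge1$, an \emph{$M$-block} is an $M$-term progression $\{n_0+\tau n:1\le n\le M\}\subset\N$ such that
\[
|b(n_0+\tau n)-\rho(n)|\le2\qquad(1\le n\le M)
\]
for some real polynomial $\rho$ with leading term $\alpha n^d$. The lower coefficients of $\rho$ are unrestricted.

Call $b$ \emph{locally polynomial along $(I_N)$} if there are $\alpha,d$ with the following property. For every $M$, the uniform measure on $I_N$ is a convex combination of uniform measures on $M$-blocks, up to an error that tends to $0$ in total variation as $N\to\infty$.

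\begin{lemma}\label{local}
A nonconstant $b\in\Z[t]$ is locally polynomial along every F\o lner sequence. For $a$ as in Theorem \ref{hardy}, the sequence $b=\fl a$ is locally polynomial along $I_N=\{1,\dots,N\}$.
\end{lemma}

\begin{proof}
For a polynomial, average the blocks $\{n_0+1,\dots,n_0+M\}$ over $n_0\in I_N$.

In the Hardy case, enlarge the field so that it contains $t$. Recall that every element of a Hardy field has a limit in $[-\infty,\infty]$. Choose $d\ge1$ with $a(t)/t^d\to0$, and put $\beta=a^{(d)}$. By l'H\^opital's rule, $\beta\to0$. There are two cases.

Suppose first that $t^d\beta(t)$ is bounded. Integrating $d-1$ times from infinity gives $a=p+g$, where $p\in\R[t]$ and $g'(t)=O(1/t)$. Then $g(t)=O(\log t)$, so $p$ is nonconstant by \eqref{away}. For fixed $M$ and $n\le M$ we have $a(n_0+n)=p(n_0+n)+g(n_0)+o(1)$ as $n_0\to\infty$. So all sufficiently distant intervals of length $M$ are $M$-blocks, for the leading term of $p$.

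Suppose instead that $t^d|\beta(t)|\to\infty$. Then $\log|\beta(t)|/\log t$ is bounded for large $t$, and by l'H\^opital's rule so is $t\beta'(t)/\beta(t)$. Hence $\beta(t')/\beta(t)\to1$ when $t\to\infty$ and $t'/t\to1$. Fix $M$, start from a large integer $N_1$, and put
\[
\tau_i=\lceil|\beta(N_i)|^{-1/d}\rceil,\qquad N_{i+1}=N_i+M\tau_i .
\]
Then $\tau_i\to\infty$ and $\tau_i=o(N_i)$. The integers in $(N_i,N_{i+1}]$ split into the progressions $\{n_0+\tau_in:1\le n\le M\}$ with $N_i-\tau_i<n_0\le N_i$. By Taylor's theorem, $a(n_0+\tau_in)$ is a polynomial in $n$ of degree less than $d$, plus
\[
\beta(\xi)\tau_i^d\,n^d/d!=\pm n^d/d!+o(1),
\]
where $\xi=(1+o(1))N_i$ and the sign is the eventual sign of $\beta$. So for large $i$ these progressions are $M$-blocks with $\alpha=\pm1/d!$. Those contained in $[1,N]$ cover all but $o(N)$ of its integers.
\end{proof}

In the next proposition the system and the functions may vary with $N$. This costs nothing, and is used only in Section \ref{meansec}.

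\begin{proposition}\label{control}
Let $b$ be locally polynomial along $(I_N)$, and let $r$ be parallel to neither $e_1$ nor $e_2$. Let $C_N$ be the corner sequence of $1$-bounded functions $f_N,f_N',f_N''$ on a system $X_N$. If $\limsup_N\E_{n\in I_N}|C_N(b(n))|>0$, then there is a nonempty list $E=(u_1,\dots,u_k)$ avoiding $r$ such that
\begin{equation}\label{out}
\UE_{h_1}\cdots\UE_{h_k}\limsup_{N\to\infty}\Big|\int\Delta_{h_1u_1}\cdots\Delta_{h_ku_k}f_N\Big|>0 .
\end{equation}
In particular, if the system and $f_N=f$ do not depend on $N$, then $\bn f_{u_1,E}>0$ by \eqref{cs}.
\end{proposition}

\begin{proof}
We use van der Corput's inequality in the following form. If $g_M$ and $y_{M,n}$ lie in the unit ball of a real Hilbert space depending on $M$, and $L_M\to\infty$, then
\begin{equation}\label{vdc}
\Big(\limsup_M\E_{n\le L_M}|\langle g_M,y_{M,n}\rangle|\Big)^2\le2\,\UE_h\limsup_M\E_{n\le L_M}|\langle y_{M,n},y_{M,n+h}\rangle| .
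\end{equation}
This follows by applying the usual inequality to $\pm y_{M,n}$, with signs chosen to remove the absolute values on the left.

There is $\delta>0$ such that for every $M$ we can choose $N(M)\ge M$ and an $M$-block on which $|C_{N(M)}\circ b|$ has average at least $\delta$. Let $\rho_M$ be the polynomial of this block. We relabel $X_{N(M)},f_{N(M)}$ as $X_M,f_M$.

Below, a \emph{polynomial} is a polynomial in $n$ whose coefficients are sequences, indexed by $M$, of vectors in $\R^2$. Degrees and leading terms refer to this space of coefficients. Say that a finite nonempty set $Q$ of polynomials \emph{correlates} if there are $1$-bounded functions $g_{q,M}$ with
\begin{equation}\label{corr}
\limsup_{M\to\infty}\E_{n\le M}\Big|\int f_M\prod_{q\in Q}T^{\fl{q_M(n)}}g_{q,M}\Big|>0,
\end{equation}
where integer parts are taken coordinatewise.

It makes no difference if the exponents in \eqref{corr} are changed by errors bounded uniformly in $n$ and $M$. Indeed, we can bound the average by a sum over the finitely many possible tuples of errors, and absorb each tuple into the functions $g_{q,M}$. Constant terms can also be absorbed, and factors with the same polynomial can be merged. We therefore consider polynomials modulo constant terms.

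Call a polynomial \emph{good} if it is nonconstant and its leading coefficient is a vector of $\alpha\Z^2$, independent of $M$ and not parallel to $r$. The set $\{\rho_Me_1,\rho_Me_2\}$ correlates and consists of good polynomials.

Consider any correlating set $Q$ of good polynomials, with a member $p$ of maximal degree $\ell$. Let $w_j$ be the number of distinct leading terms of degree $j$ among the differences $q-p$, where $q\in Q\setminus\{p\}$ has degree $\ell$. Choose $(Q,p)$ so that $(\ell,w_\ell,\dots,w_1)$ is lexicographically minimal.

\smallskip
\emph{We claim that $\ell=1$.} Suppose $\ell\ge2$. Omitting the index $M$, apply \eqref{vdc} to $g_p$ and
\[
y_n=T^{-\fl{p(n)}}\Big(f\prod_{q\ne p}T^{\fl{q(n)}}g_q\Big).
\]
Compose the integrand of $\langle y_n,y_{n+h}\rangle$ with $T^{\fl{p(n)}}$. We find that for infinitely many $h$ the set
\[
Q'=\{0^*\}\cup\{q,q^*:q\in Q\setminus\{p\}\},\qquad q^*(n)=q(n+h)-p(n+h)+p(n),
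\]
correlates.

If $\deg q=\ell$, then $q^*$ has the same leading term as $q$. If $q=0$ or $\deg q<\ell$, then $\deg q^*\le\ell-1$, and the coefficient of $n^{\ell-1}$ in $q^*$ is $c-\ell hc_p$. Here $c_p$ is the leading coefficient of $p$, and $c$ is either $0$ or the leading coefficient of $q$. This vector is parallel to $r$ for at most one $h$. We can thus fix $h$ so that $Q'$ correlates and consists of good polynomials.

If $p$ is the only member of $Q$ of degree $\ell$, then $Q'$ has smaller maximal degree, contradicting minimality. Otherwise, note that $(q^*-p)(n)=(q-p)(n+h)$. So the differences $q-p$, for $q\in Q'$ of degree $\ell$, have exactly the leading terms counted by the $w_j$. Among these $q$, choose $p'$ with $j=\deg(p'-p)$ minimal. Passing from $q-p$ to $q-p'$ preserves the leading terms of degree above $j$. It cancels one leading term of degree $j$ and translates the others. Thus $(Q',p')$ has the same $w_i$ for $i>j$ and a smaller $w_j$, again a contradiction.

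\smallskip
\emph{The linear case.} We now have $Q=\{-|\alpha|nu_1,\dots,-|\alpha|nu_k\}$, where the list $E=(u_1,\dots,u_k)$ in $\Z^2$ avoids $r$. The exponents in \eqref{corr} are $-\lceil|\alpha|n\rceil u_i+O(1)$. The map $n\mapsto\lceil|\alpha|n\rceil$ has fibres of bounded size, so with $L_M=\lceil|\alpha|M\rceil$ we get
\[
\eta:=\limsup_{M\to\infty}\E_{n\le L_M}\Big|\int f_M\prod_{i=1}^kT^{-nu_i}g_{i,M}\Big|>0
\]
for some $1$-bounded $g_{i,M}$. Apply \eqref{vdc} as above, with $p=-nu_1$. This removes $g_{1,M}$, replaces $f_M$ by $\Delta_{h_1u_1}f_M$, and replaces each other $g_{i,M}$ by $\Delta_{h_1(u_1-u_i)}g_{i,M}$. Repeat with $u_2,\dots,u_k$, using Cauchy--Schwarz in the earlier variables $h_i$. We conclude that $\eta^{2^k}$ is at most $2^{2^k-1}$ times the left side of \eqref{out}.
\end{proof}

\section{Proofs of Theorems \ref{hardy} and \ref{poly}}

Let $b$ and $(I_N)$ be as in either case of Lemma \ref{local}, and let $\omega$ be a nonprincipal ultrafilter on $\N$. The mean
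\[
m_{b,\omega}(c)=\lim_{N\to\omega}\E_{n\in I_N}c(b(n))
\]
satisfies (A2) by Proposition \ref{control}. For irrational $\theta$ we have $\E_{n\in I_N}e^{2\pi ib(n)\theta}\to0$, by Weyl's theorem or by (N2). Dominated convergence then gives (A1). So $m_{b,\omega}$ is admissible.

\begin{proof}[Proof of Theorem \ref{hardy}]
Let $b(n)=\fl{a(n)}$ and $b'(n)=n$, and let $\omega,\omega'$ be any nonprincipal ultrafilters. By (N2) and dominated convergence, $m_{b,\omega}$ and $m_{b',\omega'}$ agree on integrals of nilsequences. By Theorem \ref{compare} they agree on $C$. Since $\omega$ and $\omega'$ are arbitrary, both limits exist and are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
First fix a nonconstant $b\in\Z[t]$. By (N3), uniform approximation and dominated convergence, the limit
\[
L_b(c)=\lim_{N\to\infty}\E_{n\in I_N}c(b(n))
\]
exists for every integral of nilsequences $c$, and can be taken under the integral sign. Theorem \ref{compare}, applied to $m_{b,\omega}$ and $m_{b,\omega'}$, shows that $L_b(C)$ exists too.

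A nonzero intersective polynomial is nonconstant. Put $b_k(n)=p(k!n+n_k)$ and $b_k'(n)=k!n$. Both are nonconstant members of $k!\,\Z[t]$. For a basic nilsequence $c$, (N3) shows that $L_{b_k}(c)$ and $L_{b_k'}(c)$ are equal and independent of $k$ once $k$ is large. By uniform approximation and dominated convergence, they converge to a common limit for every integral of nilsequences $c$.

Properties (A1) and (A2) pass to pointwise limits of means: for (A2), if the limit is nonzero on $C$, then so is one of the means. Hence Theorem \ref{compare} applies to $\lim_{k\to\omega}m_{b_k,\omega}$ and $\lim_{k\to\omega'}m_{b_k',\omega'}$. It gives
\[
\lim_{k\to\omega}L_{b_k}(C)=\lim_{k\to\omega'}L_{b_k'}(C)
\]
for all $\omega,\omega'$, which proves the theorem.
\end{proof}

Theorem \ref{compare} also applies in the axiomatic setting of \cite[Section 3]{FK}. There, ``box seminorm control'' gives (A2) with a list of copies of $e_1$ and $e_2$, and ``equidistribution on nilsystems'' gives (A1) and the agreement on integrals of nilsequences.

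\section{Mean convergence}\label{meansec}

\begin{proof}[Proof of Theorem \ref{mean}]
Throughout, $b(n)$ denotes either $\fl{a(n)}$ or $n$. By (N2) and the spectral theorem, in every system
\begin{equation}\label{met}
\E_{n\le N}T^{b(n)u}g\to\E(g|\CI(u))\quad\text{in }L^2 .
\end{equation}
Let $R_N(f_1,f_2)$ be the difference of the two averages in the theorem, with $|f_1|,|f_2|\le1$. The linear averages converge in $L^2$ by \cite{CL}, so it suffices to show that $R_N\to0$ in $L^2$. If this fails, there are $1$-bounded functions $f_{0,N}$ and a nonprincipal ultrafilter $\omega$ such that
\[
\Lambda(f_1,f_2):=\lim_{N\to\omega}\int f_{0,N}\,R_N(f_1,f_2)\,d\mu\ne0 .
\]
Keeping $f_{0,N}$ fixed, define $D_1$ and $D_2$ from this bilinear form as before. For $j=1,2$, the bound \eqref{cont} and the rule (R) still hold. So does Lemma \ref{exchange}, with the same proof, because Proposition \ref{control} allows the functions at the other vertices to depend on $N$. Two points need a new argument.

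\smallskip
\emph{Lemma \ref{transfer} holds for $(i,j)=(1,2)$.} Let $f_1$ be a dual function along $E$, and suppose $\bn{f_2}_{E,e_2}=0$. Let $C_N$ be the corner sequence of $f_{0,N},f_1,f_2$. As in \eqref{key},
\[
\E_{n\le N}|C_N(b(n))|^{2^{|E|}}\le\int_{X_E}(f_{0,N})_E\cdot\E_{n\le N}T_2^{b(n)}(f_2)_E .
\]
The right side tends to $0$ by \eqref{met} on $X_E$. Hence $\Lambda=0$, as required.

\smallskip
\emph{The conclusion of Step 1 holds.} Put $g=D_1/\|D_1\|_\infty$, so that $\Lambda(g,f_2)\ne0$. For one of the two choices of $b$, the functions $y_n=T_1^{b(n)}g\cdot T_2^{b(n)}f_2$ satisfy $\limsup_N\|\E_{n\le N}y_n\|_{L^2}>0$.

Let $X_N=X\times\{1,\dots,N\}$, with uniform measure and trivial action on the second factor, and put $\phi_N(x,n)=y_n(x)$. The corner sequence $C_N$ of $\phi_N,g,f_2$ on $X_N$ satisfies
\[
\E_{n\le N}C_N(b(n))=\|\E_{n\le N}y_n\|_{L^2}^2 .
\]
So Proposition \ref{control} gives \eqref{out} for the functions $\phi_N$ and a list $E$ avoiding $s$. Write $\Delta=\Delta_{h_1u_1}\cdots\Delta_{h_ku_k}$. By \eqref{met},
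\[
\lim_{N\to\infty}\Big|\int_{X_N}\Delta\phi_N\Big|=\lim_{N\to\infty}\Big|\E_{n\le N}\int T^{-b(n)s}\Delta g\cdot\Delta f_2\,d\mu\Big|\le\bn{\Delta g}_s .
\]
By \eqref{cs} we get $\bn g_{s,E}>0$, and hence $\bn{D_1}_{s,E}>0$.

\smallskip
Steps 2--4 now apply unchanged, with $f_{0,N}\otimes1$ in Step 3. After the perturbation in Step 5, the sequence $t\mapsto f_1(T_1^tx)f_2(T_2^tx)$ is a nilsequence for almost every $x$. By (N2), $R_N(f_1,f_2)\to0$ almost everywhere, hence in $L^2$. This contradicts $\Lambda\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} V.~Bergelson, Weakly mixing PET, \emph{Ergodic Theory Dynam. Systems} 7 (1987), 337--349.

\bibitem{CFH} Q.~Chu, N.~Frantzikinakis, B.~Host, Ergodic averages of commuting transformations with distinct degree polynomial iterates, \emph{Proc. Lond. Math. Soc.} 102 (2011), 801--842.

\bibitem{CL} J.-P.~Conze, E.~Lesigne, Th\'eor\`emes ergodiques pour des mesures diagonales, \emph{Bull. Soc. Math. France} 112 (1984), 143--175.

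\bibitem{Da} L.~Daskalakis, Ergodic theorems for bilinear averages, Roth's theorem and corners along fractional powers, arXiv:2504.18307.

\bibitem{D1} S.~Donoso, A.~Koutsogiannis, B.~Kuca, W.~Sun, K.~Tsinas, Seminorm estimates and joint ergodicity for pairwise independent Hardy sequences, arXiv:2410.15130.

\bibitem{D2} S.~Donoso, A.~Koutsogiannis, B.~Kuca, W.~Sun, K.~Tsinas, Resolving the joint ergodicity problem for Hardy sequences, arXiv:2506.20459.

\bibitem{F08} N.~Frantzikinakis, Multiple ergodic averages for three polynomials and applications, \emph{Trans. Amer. Math. Soc.} 360 (2008), 5435--5475.

\bibitem{F09} N.~Frantzikinakis, Equidistribution of sparse sequences on nilmanifolds, \emph{J. Anal. Math.} 109 (2009), 353--395.

\bibitem{F10} N.~Frantzikinakis, Multiple recurrence and convergence for Hardy sequences of polynomial growth, \emph{J. Anal. Math.} 112 (2010), 79--135.

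\bibitem{FK} N.~Frantzikinakis, B.~Kuca, Ergodic averages for sparse corners, arXiv:2510.27627.

\bibitem{FK2} N.~Frantzikinakis, B.~Kuca, Joint ergodicity for commuting transformations and applications to multiple recurrence, \emph{Invent. Math.} 239 (2025), 621--706.

\bibitem{FS} N.~Frantzikinakis, D.~Sclosa, Multidimensional Szemer\'edi theorem for pairwise independent jointly intersective polynomials, arXiv:2610.18657.

\bibitem{Ho} B.~Host, Ergodic seminorms for commuting transformations and applications, \emph{Studia Math.} 195 (2009), 31--49.

\bibitem{HK} B.~Host, B.~Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{KKL} N.~Kravitz, B.~Kuca, J.~Leng, Corners with polynomial side length, arXiv:2407.08637.

\bibitem{Ku} B.~Kuca, Joint ergodicity -- 40 years on, arXiv:2603.18974.

\bibitem{Le} A.~Leibman, Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold, \emph{Ergodic Theory Dynam. Systems} 25 (2005), 201--213.

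\bibitem{PP} S.~Peluse, S.~Prendiville, Quantitative bounds in the nonlinear Roth theorem, \emph{Invent. Math.} 238 (2024), 865--903.

\bibitem{TZ} T.~Tao, T.~Ziegler, Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors, \emph{Discrete Anal.} (2016), Paper No.~13.

\bibitem{Ts} K.~Tsinas, Joint ergodicity of Hardy field sequences, \emph{Trans. Amer. Math. Soc.} 376 (2023), 3191--3263.

\end{thebibliography}

\end{document}
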